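\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniqueness and non-uniqueness for the Calder\'on problem\\ in a slab with data on opposite faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation in an infinite slab of dimension $n\ge3$, with Dirichlet data imposed on one face and Neumann data observed on the other. The potential is only assumed to be bounded. We prove that two different potentials have the same data exactly when they are of the form $p(x)+V_1(t)$ and $p(x)+V_2(t)$, where $t$ is the depth and $V_1,V_2$ have the same Dirichlet spectrum. The same classification holds on flat toric cylinders that are wide compared with their height. It is false in dimension two.
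\end{abstract}

\section{Introduction}

In a transmission experiment, a body is excited on one side and observed on the other. This paper determines which media in a slab can be told apart by such experiments. The question belongs to the circle of inverse boundary value problems that began with Calder\'on \cite{C}. With data on the whole boundary of a bounded domain in dimension $n\ge3$, Sylvester and Uhlmann \cite{SU} proved uniqueness by means of exponentially growing solutions.

For partial data, Bukhgeim and Uhlmann \cite{BU} and Kenig, Sj\"ostrand and Uhlmann \cite{KSU} used Carleman estimates with boundary terms, and Isakov \cite{I} used reflection across a flat or spherical part of the boundary. A recent preprint \cite{OAI} proves uniqueness for smooth metrics and conductivities when the inputs and observations lie on the same, arbitrary, boundary patch.

Much less is known when the two sets are disjoint; see Question 2 in the survey \cite{KS2} and question (Q3) in \cite{DKN2}. Imanuvilov, Uhlmann and Yamamoto \cite{IUY} proved uniqueness in the plane for alternating arcs, and Kenig and Salo \cite{KS1} proved it for certain complementary front and back faces. On the other hand, Daud\'e, Kamran and Nicoleau \cite{DKN1,DKN2} showed that uniqueness fails on a cylinder with inputs on one end and observations on the other. Their examples use separation of variables and isospectral one-dimensional potentials. They leave open whether non-uniqueness can occur without separation of variables.

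The slab is the basic Euclidean domain with two ends. With data on opposite faces, Li and Uhlmann \cite{LU} proved uniqueness for compactly supported potentials. Krupchyk, Lassas and Uhlmann \cite{KLU} added a magnetic field, Caro and Marinov \cite{CM} proved stability, and Pichler \cite{P} treated Maxwell's equations. These works use measurements on bounded parts of the faces, and they assume that the medium is homogeneous outside a compact set. Kian \cite{K} allowed potentials supported in an infinite cylinder with bounded cross-section, assuming that their difference is integrable. None of these results covers a general medium filling the slab, such as a periodic or a random one.

We use the whole of both faces and make no assumption at infinity. Let $n=d+1$, $I=(0,L)$ and $\Omega=\RR^d\times I$, and denote points of $\Omega$ by $(x,t)$. For a complex-valued $q\in L^\infty(\Omega)$, the transmission data are
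\begin{equation}\label{eq:data}
C_q=\big\{\big(u|_{t=L},\,\partial_tu|_{t=0}\big):\ u\in H^2(\Omega),\ (-\Delta+q)u=0,\ u|_{t=0}=0\big\}.
\end{equation}
If $0$ is not in the Dirichlet spectrum of $-\Delta+q$, this set is the graph of the partial Dirichlet-to-Neumann map from the upper face to the lower one, up to sign. We do not need this spectral assumption.

For $V\in L^\infty(I)$ and $\lambda\in\CC$, let $s_V(t,\lambda)$ solve
\[
-s''+Vs=\lambda s,\qquad s(0)=0,\quad s'(0)=1.
\]
We call $V_1$ and $V_2$ \emph{isospectral} if $s_{V_1}(L,\cdot)=s_{V_2}(L,\cdot)$. By Hadamard's factorization theorem, this means that they have the same Dirichlet eigenvalues, counted with algebraic multiplicity. Our results are the following.

\begin{theorem}\label{thm:slab}
Let $n\ge3$ and $q_1,q_2\in L^\infty(\Omega)$. Then $C_{q_1}=C_{q_2}$ if and only if either $q_1=q_2$, or
\begin{equation}\label{eq:sep}
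q_j(x,t)=p(x)+V_j(t),\qquad j=1,2,
\end{equation}
where $p\in L^\infty(\RR^d)$ and $V_1,V_2\in L^\infty(I)$ are isospectral.
\end{theorem}

\begin{theorem}\label{thm:torus}
For every $d\ge2$ there is a constant $\ell_d$ with the following property. Let $\TT$ be a flat $d$-dimensional torus whose closed geodesics have length at least $\ell_dL$. Then Theorem \ref{thm:slab} holds with $\RR^d$ replaced by $\TT$, both in its statement and in \eqref{eq:data}.
\end{theorem}

\begin{corollary}\label{cor:det}
In either setting, $C_q$ determines $q$ among all bounded potentials if and only if $q$ is not of the form $p(x)+V(t)$.
\end{corollary}

Thus, in these geometries, the mechanism found by Daud\'e, Kamran and Nicoleau is the only source of non-uniqueness. The sufficiency of \eqref{eq:sep} is essentially their observation, and the new part is its necessity. In particular, equal data imply $q_1=q_2$ whenever $q_1-q_2$ tends to zero as $|x|\to\infty$, however slowly. We do not know whether the restriction on the torus in Theorem \ref{thm:torus} can be removed.

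Our starting point is the treatment of opposite faces in \cite{P,KLU}. There, solutions vanishing on one face are paired with solutions vanishing on the other. They are built by reflection, and their exponential weight has a component normal to the slab, which suppresses the reflected terms. We keep this normal component \emph{fixed} and let the horizontal component tend to infinity. The resulting estimates are uniform on the entire slab. Together with reflection across both faces, they show that the map which sends a solution for $q_1$ to the solution for $q_2$ with the same data acts on each vertical line separately. It must then be a one-dimensional transformation operator, the same on every line, and this forces \eqref{eq:sep}. The idea of studying such a transfer of solutions on shrinking sets appears in \cite{OAI} and in the work of Chen, Jiang, Liu and Tao \cite{CJLT}. Those arguments start from a region where the two Green kernels agree, and transmission data do not provide such a region.

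Section \ref{sec:est} contains the weighted estimates and recalls transformation operators. In Section \ref{sec:slab} we prove Theorem \ref{thm:slab} and deduce Corollary \ref{cor:det}. In Section \ref{sec:torus} we reduce Theorem \ref{thm:torus} to Theorem \ref{thm:slab}. The appendix shows that the hypothesis $n\ge3$ is necessary.

\section{Weighted estimates in the slab}\label{sec:est}

Except in the appendix, $d\ge2$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_Z$ for that of $L^2(Z)$, and we put $Z_r(y)=B_r(y)\times I$ for $y\in\RR^d$. Unless indicated otherwise, constants depend only on $d$, $L$ and the $L^\infty$ norms of the potentials. For open $U\subset\RR^d$ set
\begin{align*}
X(U)&=\{w\in H^2_\loc(U\times\overline I):\ w|_{t=0}=w|_{t=L}=0,\ \partial_tw|_{t=0}=0\},\\
X'(U)&=\{w\in H^2_\loc(U\times\overline I):\ w|_{t=0}=w|_{t=L}=0,\ \partial_tw|_{t=L}=0\}.
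\end{align*}
We omit $U$ when $U=\RR^d$. A subscript $c$ means compact support in $U\times\overline I$. In this section $P=-\Delta+q$ with $q\in L^\infty(\Omega)$.

Two standard facts will be used throughout. First, if $w$ belongs to $X(U)$ or $X'(U)$ and $Pw=0$, then $w=0$, by unique continuation from the face where the Cauchy data vanish. Second, a function vanishing on both faces can be reflected oddly across them, so interior elliptic estimates hold for it up to the faces. In particular, if $\psi(x)$ is Lipschitz and $e^\psi w,e^\psi Pw\in L^2(\Omega)$, then $w$ lies in the corresponding weighted $H^2$ space and is approximated there by horizontal cutoffs. In this way, estimates and identities for $X_c$ and $X'_c$ extend to such $w$.

Call a real function $\psi\in C^2(\RR^d)$ \emph{admissible}, with parameter $\tau\ge1$, if
\[
|\nabla\psi|\le\tau,\qquad|\nabla^2\psi|\le\tau^{-2}.
\]
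The first estimate is a Carleman estimate with a boundary term of favourable sign, as in \cite{BU}. Its constant is independent of $\tau$.

\begin{lemma}\label{lem:carl}
If $\psi$ is admissible and $w$ belongs to $X_c$ or $X'_c$, then
\[
\|e^\psi w\|+\|\partial_t(e^\psi w)\|+\tau^{-1}\|\nabla(e^\psi w)\|\le C\|e^\psi Pw\|.
\]
\end{lemma}

\begin{proof}
By the substitution $t\mapsto L-t$ we may assume $w\in X_c$. For $z\ge1$ put
\[
\phi=\psi(x)+\tfrac z2(2L-t)^2,\qquad v=e^\phi w,\qquad M_1=-\Delta-|\nabla\phi|^2,\qquad M_2=2\nabla\phi\cdot\nabla+z.
\]
Then $e^\phi Pw=M_1v+M_2v+(\Delta\psi+q)v$. Since $v=0$ on $\partial\Omega$, integration by parts gives
\begin{align*}
2\operatorname{Re}\int M_1v\,\overline{M_2v}
={}&\int\Big(4\nabla^2\phi(\nabla v,\nabla\bar v)+4\nabla^2\phi(\nabla\phi,\nabla\phi)|v|^2-2\Delta\psi\,\big(|\nabla v|^2-|\nabla\phi|^2|v|^2\big)\Big)\\
&-2\int_{\partial\Omega}\partial_\nu\phi\,|\partial_\nu v|^2 .
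\end{align*}
The boundary contribution is nonnegative, because $\partial_\nu v=0$ at $t=0$ and $\partial_\nu\phi<0$ at $t=L$. Let $\sigma=\sup|\nabla^2\psi|$ and $G=\sup|\nabla\phi|$. We have $\partial_t^2\phi=z$, $|\partial_t\phi|\ge Lz$, and
\begin{equation}\label{eq:grad}
\|\nabla v\|^2\le\|M_1v\|\|v\|+G^2\|v\|^2 .
\end{equation}
Hence, with $C_d$ depending only on $d$,
\begin{equation}\label{eq:basic}
\|M_1v+M_2v\|^2\ge\tfrac12\|M_1v\|^2+4z\|\partial_tv\|^2+\big(4L^2z^3-C_d(\sigma G^2+\sigma^2)\big)\|v\|^2 .
\end{equation}
For admissible $\psi$ we have $\sigma\le1$ and $\sigma G^2\le1+4L^2z^2$. We can therefore fix $z$, independently of $\psi$ and $\tau$, so that the term in $z^3$ absorbs both the error in \eqref{eq:basic} and $(\Delta\psi+q)v$. This bounds $\|M_1v\|+\|\partial_tv\|+\|v\|$ by $C\|e^\phi Pw\|$. Now use \eqref{eq:grad} and remove the fixed factor $e^{z(2L-t)^2/2}$.
\end{proof}

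For linear weights, decay of $w$ need not be known in advance.

\begin{lemma}\label{lem:lin}
Let $w$ belong to $X$ or $X'$, and suppose that $e^{-M|x|}w$ and $e^{-M|x|}Pw$ lie in $L^2(\Omega)$ for some $M\ge0$. Then
\[
\|e^{\theta\cdot x}w\|\le C\|e^{\theta\cdot x}Pw\|\qquad\text{for all }\theta\in\RR^d .
\]
\end{lemma}

\begin{proof}
Let $N=M+|\theta|$ and $\psi_\varepsilon=\theta\cdot x-N\big((\varepsilon^{-2}+|x|^2)^{1/2}-\varepsilon^{-1}\big)$. Its gradient is bounded by $N+|\theta|$ and its Hessian by $N\varepsilon$, so it is admissible for small $\varepsilon$. As $\psi_\varepsilon\le-M|x|+N/\varepsilon$, Lemma \ref{lem:carl} applies to $w$. Moreover $\psi_\varepsilon\le\theta\cdot x$ and $\psi_\varepsilon\to\theta\cdot x$ as $\varepsilon\to0$. Fatou's lemma concludes the proof.
\end{proof}

Reflection across both faces improves the estimate on thin vertical cylinders. The proof weights the Fourier transform by the symbol of the conjugated Laplacian, in the manner of \cite{HT}. For $0<r\le1$ and $\tau\ge1$ put
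\[
b(r,\tau)=r^{7/8}\,\tau^{-3/4}\,(1+r\tau)^{d/2},\qquad \kappa_\tau(x)=(1+|x|^2/\tau^2)^{1/2}.
\]

\begin{lemma}\label{lem:thin}
Let $\theta\in\RR^d$, $\tau=1+|\theta|$ and $0<r\le1$. If $w$ belongs to $X_c$ or $X'_c$, then
\begin{equation}\label{eq:thin}
\|e^{\theta\cdot x}w\|_{Z_r(0)}\le C\,b(r,\tau)\,\|e^{\theta\cdot x-\kappa_\tau}Pw\| .
\end{equation}
Consequently, $\|e^{\theta\cdot x}w\|_{Z_r(y)}\le Cb(r,\tau)\|e^{\theta\cdot x}Pw\|$ for every $y\in\RR^d$.
\end{lemma}

\begin{proof}
The weight $\psi=\theta\cdot x-\kappa_\tau$ is admissible with parameter $\tau$. Put $v=e^\psi w$, and normalize so that $\|e^\psi Pw\|=1$. The operators $e^\psi\Delta e^{-\psi}$ and $e^{\theta\cdot x}\Delta e^{-\theta\cdot x}$ differ by $O(\tau^{-1})\cdot\nabla+O(1)$. Lemma \ref{lem:carl} thus gives
\[
\|(-\Delta+2\theta\cdot\nabla_x-|\theta|^2)v\|+\|\partial_tv\|\le C .
\]
Expand $v=\sum_{m\ge1}v_m(x)\sin(\pi mt/L)$. By Plancherel's theorem,
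\[
\sum_m\int D_m^2\,|\widehat{v_m}|^2\,d\xi\le C,\qquad D_m(\xi)=\big||\xi|^2+(\pi m/L)^2-|\theta|^2+2i\theta\cdot\xi\big|+m .
\]
Let $\Lambda=2\tau+1/r$. If $|\xi|>\Lambda$, then $D_m\ge\frac34r^{-2}$. For $|\xi|\le\Lambda$ we apply the Cauchy--Schwarz inequality in the Fourier inversion formula. This yields
\begin{equation}\label{eq:split}
\|v\|_{Z_r(0)}^2\le Cr^4+Cr^d\sup_mJ_m,\qquad J_m=\int_{|\xi|\le\Lambda}D_m^{-2}\,d\xi .
\end{equation}

Rotate so that $\theta$ lies on the first axis, and write $\xi=(\xi_1,\xi')$. We have $D_m\ge c(1+\tau|\xi_1|)$. For $|\theta|\ge1$ this follows from the imaginary part, and for $|\theta|<1$ from $D_m\ge\max(1,|\xi|^2)$. With $a=|\theta|^2-\xi_1^2-(\pi m/L)^2$ and $m'=m+|\xi_1|$, it follows that
\[
D_m^2\ge c\,(1+\tau|\xi_1|)\,\big(\big||\xi'|^2-a\big|+m'\big).
\]
The integral of $(1+\tau|\xi_1|)^{-1}$ over $|\xi_1|\le\Lambda$ is at most $C\tau^{-1}\log\Lambda$. For the integral in $\xi'$ we claim that
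\[
\int_0^{\Lambda^2}\frac{\varrho^{(d-3)/2}\,d\varrho}{|\varrho-a|+m'}\le C\tau^{-1/2}\Lambda^{d-2}\log\Lambda .
\]
If $d\ge3$, the left side is at most $C\Lambda^{d-3}\log\Lambda$, and $\Lambda\ge\tau$. If $d=2$, note that $|\theta|^2\le|a|+Cm'^2$, so that $|a|+m'\ge2c_0\tau$ for some $c_0>0$. On $\varrho\le c_0\tau$ the denominator is at least $c_0\tau$, and this range contributes $C\tau^{-1/2}$. The remaining range contributes $C\tau^{-1/2}\log\Lambda$. This proves the claim.

Thus $J_m\le C\tau^{-3/2}\Lambda^{d-2}\log^2\Lambda\le C\tau^{-3/2}\Lambda^{d-7/4}$, and both terms in \eqref{eq:split} are bounded by $Cb(r,\tau)^2$. Since $\kappa_\tau\le\sqrt2$ on $B_1(0)$, we obtain \eqref{eq:thin}. The last assertion follows by translation.
\end{proof}

\subsection{Review of transformation operators}\label{sec:transf}

Let $V_1,V_2\in L^\infty(I)$, $H_j=-\partial_t^2+V_j$ and $s_j=s_{V_j}$. We use the following classical facts \cite[\S1.2]{M}. The functions $s_1(\cdot,\lambda)$, $\lambda\in\CC$, span a dense subspace of $L^2(I)$. There is a Volterra operator $K\alpha(t)=\int_0^tK(t,t')\alpha(t')\,dt'$, with kernel Lipschitz on $0\le t'\le t\le L$, such that
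\begin{equation}\label{eq:transf}
(1+K)s_1(\cdot,\lambda)=s_2(\cdot,\lambda)\quad\text{for all }\lambda,\qquad K(t,t)=\frac12\int_0^t(V_2-V_1).
\end{equation}
The construction in \cite{M} is for $V_1=0$, and the Lipschitz bound is immediate from its integral equation for the kernel. The general case follows by inverting one such operator and composing with another. Put $\cH=\{\alpha\in H^2(I):\alpha(0)=0\}$.

\begin{lemma}\label{lem:A}
The operator $A=1+K$ is bounded on $\cH$, and for $\alpha\in\cH$ we have $H_2A\alpha=AH_1\alpha$ and $(A\alpha)'(0)=\alpha'(0)$. If $V_1$ and $V_2$ are isospectral, then also $(A\alpha)(L)=\alpha(L)$.
\end{lemma}

\begin{proof}
The map $T_j\alpha=(\alpha'(0),H_j\alpha)$ is an isomorphism from $\cH$ onto $\CC\oplus L^2(I)$, and $T_js_j=(1,\lambda s_j)$. Hence the functions $s_1(\cdot,\lambda)$ span a dense subspace of $\cH$. On this subspace $A=T_2^{-1}(1\oplus A)T_1$, and all assertions follow by density.
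\end{proof}

\section{Proof of Theorem \ref{thm:slab}}\label{sec:slab}

Suppose first that \eqref{eq:sep} holds. If $u$ is a solution for $q_1$ as in \eqref{eq:data}, then by Lemma \ref{lem:A} the function $x\mapsto Au(x,\cdot)$ is such a solution for $q_2$, with the same data. Here we use that $H^2(\Omega)=H^2(\RR^d;L^2(I))\cap L^2(\RR^d;H^2(I))$. Exchanging the indices gives $C_{q_1}=C_{q_2}$.

For the converse we put $P_j=-\Delta+q_j$ and $f=q_1-q_2$, and we assume only that
\begin{equation}\label{eq:H}
C_{q_1}\subset C_{q_2}.
\end{equation}
A Runge argument will extend the correspondence between solutions with equal data to exponentially growing solutions. We then show that this correspondence is local in $x$, with a loss of less than one derivative. This identifies it with a single operator in the variable $t$, and a one-dimensional argument finishes the proof.

\subsection{Runge approximation}

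The solutions that vanish on the lower face, respectively the upper face, are defined weakly by
\begin{align*}
\cN_j(U)&=\Big\{u\in L^2_\loc(U\times\overline I):\ \int uP_jw'=0\ \text{ for all }w'\in X'_c(U)\Big\},\\
\cN'_j(U)&=\Big\{v\in L^2_\loc(U\times\overline I):\ \int vP_jw=0\ \text{ for all }w\in X_c(U)\Big\}.
\end{align*}
By Green's formula, a function $u\in H^2_\loc(U\times\overline I)$ lies in $\cN_j(U)$ exactly when $P_ju=0$ and $u|_{t=0}=0$. Let $\cW_j=\cN_j(\RR^d)\cap H^2(\Omega)$ and $\cW'_j=\cN'_j(\RR^d)\cap H^2(\Omega)$. The next two statements also hold with primed and unprimed spaces exchanged.

\begin{lemma}\label{lem:range}
Let $e^{\theta\cdot x}F\in L^2(\Omega)$, and suppose that $\int Fu=0$ for all $u\in\cW_j$ with $e^{-\theta\cdot x}u\in L^2(\Omega)$. Then $F=P_jw'$ for some $w'\in X'$ with $e^{\theta\cdot x}w'\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Extend $q_j$ and $F$ by zero to $\widetilde\Omega=\RR^d\times(0,L+1)$, and let $\widetilde X'$ denote the space $X'$ for this slab. For small $\varepsilon$, the weight $\psi=-|\theta|(\varepsilon^{-2}+|x|^2)^{1/2}$ is admissible, and $\psi\le\min(0,\theta\cdot x)$.

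Suppose that $g\in L^2(\widetilde\Omega)$ annihilates $e^\psi P_j\widetilde X'_c$, and put $u=e^\psi g$. Then $u$ and $e^{-\theta\cdot x}u$ are square integrable. The odd reflection of $u$ across $t=0$ solves the equation with the evenly reflected potential in $|t|<L+1$. By interior regularity $u|_\Omega\in\cW_j$, and so $\int e^\psi Fg=0$.

It follows that $e^\psi F$ lies in the closure of $e^\psi P_j\widetilde X'_c$. By Lemma \ref{lem:carl} on $\widetilde\Omega$, we get $F=P_jw'$ with $w'\in\widetilde X'$ and $e^\psi w'\in L^2(\widetilde\Omega)$. For $t>L$ the function $w'$ is harmonic, with zero Cauchy data at $t=L+1$, and hence it vanishes. Thus $w'|_\Omega\in X'$, and Lemma \ref{lem:lin} gives $e^{\theta\cdot x}w'\in L^2(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:runge}
\textup{(a)} If $u\in\cN_j(\RR^d)$ and $e^{-\theta\cdot x}u\in L^2(\Omega)$, there are $u_k\in\cW_j$ with $\|e^{-\theta\cdot x}(u_k-u)\|\to0$.

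\textup{(b)} If $u\in\cN_j(U)$ and $\Sigma\subset U$ is compact, there are $u_k\in\cW_j$ with $\|u_k-u\|_{\Sigma\times I}\to0$.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a functional $F$ which annihilates the approximating space also annihilates $u$. Lemma \ref{lem:range} gives $F=P_jw'$. In case (a), $\int uP_jw'=0$ by a cutoff argument. In case (b) we take $\theta=0$, and $F$ is supported in $\Sigma\times I$. Unique continuation from the upper face shows that $w'$ is supported there too. Hence $w'\in X'_c(U)$, and again $\int uP_jw'=0$.
\end{proof}

Part (b) places no condition on the topology of $\Sigma$. We will apply it to annuli.

\subsection{Integral identity and transfer of solutions}

For $u\in\cN_1(U)$ and $v\in\cN'_2(U)$ we define $Ru$ and $R'v$, when they exist, by
\[
Ru\in X(U),\quad P_2Ru=fu;\qquad\qquad R'v\in X'(U),\quad P_1R'v=-fv .
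\]
By unique continuation these functions are unique. They therefore depend linearly on $u$ and $v$, and their definitions over overlapping sets agree. Since $P_2(u+Ru)=0$, hypothesis \eqref{eq:H} says precisely that $Ru$ exists and lies in $H^2(\Omega)$ for every $u\in\cW_1$.

\begin{proposition}\label{prop:transfer}
\textup{(a)} If $u\in\cN_1(\RR^d)$ and $e^{-\theta\cdot x}u\in L^2(\Omega)$, then $Ru$ exists and
\[
\|e^{-\theta\cdot x}Ru\|\le C\|e^{-\theta\cdot x}u\| .
\]

\textup{(b)} For $u\in\cW_1$ and $v\in\cW'_2$ we have $\int fuv=0$. Moreover, $R'v$ exists and lies in $H^2(\Omega)$.
\end{proposition}

\begin{proof}
For $u\in\cW_1$, part (a) is Lemma \ref{lem:lin}. The general case follows from Corollary \ref{cor:runge}(a). In (b) we have $\int fuv=\int vP_2Ru=0$. Now apply Lemma \ref{lem:range} with $j=1$, $\theta=0$ and $F=-fv$.
\end{proof}

Part (b) says that \eqref{eq:H} also holds for the \emph{reflected pair}
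\[
\big(q_2(x,L-t),\ q_1(x,L-t)\big).
\]
Passing to this pair exchanges $R$ and $R'$. Every statement proved for one of these operators thus has a counterpart for the other.

\subsection{Locality of the transfer}

The next proposition is the main step. What matters in it is that the exponent $3/4$ is less than one.

\begin{proposition}\label{prop:local}
For every open $U\subset\RR^d$ and every $u\in\cN_1(U)$, the function $Ru$ exists. If $0<r\le1$ and $\overline{B_{5r}(y)}\subset U$, then
\begin{equation}\label{eq:local}
\|Ru\|_{Z_r(y)}\le Cr^{-3/4}\|u\|_{Z_{5r}(y)} .
\end{equation}
The same holds for $R'$ on $\cN'_2(U)$.
\end{proposition}

\begin{proof}
We first prove the estimate for $R'v$ with $v\in\cW'_2$, by duality. Translate the centre to the origin, and fix $F$ supported in $Z_r(0)$ with $\|F\|=1$.

\emph{Step 1: solutions with source $F$.} Let $\theta\in\RR^d$ and $\tau=1+|\theta|$. By \eqref{eq:thin},
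\[
\Big|\int Fw'\Big|\le Ce^{r\tau}b(r,\tau)\,\|e^{\theta\cdot x-\kappa_\tau}P_1w'\|,\qquad w'\in X'_c .
\]
The Hahn--Banach theorem provides $u^\theta$ such that
\begin{equation}\label{eq:source}
\int u^\theta P_1w'=\int Fw'\quad(w'\in X'_c),\qquad\|e^{-\theta\cdot x+\kappa_\tau}u^\theta\|\le Ce^{r\tau}b(r,\tau).
\end{equation}
Since $\kappa_\tau\ge|x|/\tau$, the same bound holds for $\|e^{-\tilde\theta\cdot x}u^\theta\|$ whenever $|\tilde\theta-\theta|\le1/\tau$. We fix one choice of $u^0$. It satisfies $\|u^0\|\le C$ and belongs to $\cN_1(\{|x|>r\})$.

\emph{Step 2: transfer of $u^0$ away from the source.} Let $|y|\ge3r$, and put
\[
\tau_0=1,\qquad\tau_{k+1}=\tau_k+\tau_k^{-1},\qquad\theta_k=-(\tau_k-1)\,y/|y|,\qquad b_k=b(r,\tau_k).
\]
Then $1+2k\le\tau_k^2\le1+3k$ and $b_{k+1}\le Cb_k$. The difference $u^{\theta_k}-u^{\theta_{k+1}}$ lies in $\cN_1(\RR^d)$, and by Step 1,
\[
\|e^{-\theta_{k+1}\cdot x}(u^{\theta_k}-u^{\theta_{k+1}})\|\le Ce^{r\tau_k}b_k .
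\]
On $B_r(y)$ we have $\theta_k\cdot x\le-2r(\tau_k-1)$. Proposition \ref{prop:transfer}(a), Lemma \ref{lem:thin} and \eqref{eq:source} therefore give
\[
\|R(u^{\theta_k}-u^{\theta_{k+1}})\|_{Z_r(y)}\le Cb_k^2e^{-r\tau_k},\qquad\|u^{\theta_k}\|_{Z_r(y)}\le Cb_ke^{-r\tau_k}\to0 .
\]
Furthermore,
\[
\sum_kb_k^2e^{-r\tau_k}\le Cr^{7/4}\sum_k(1+k)^{-3/4}e^{-r\sqrt k/2}\le Cr^{5/4}.
\]
So $R(u^0-u^{\theta_k})$ converges in $L^2(Z_r(y))$, and its image under $P_2$ converges to $fu^0$. The limit lies in $X(B_r(y))$ and is $Ru^0$ over that ball. By uniqueness these limits fit together. Thus $W=Ru^0$ exists over $\{|x|>2r\}$, and
\begin{equation}\label{eq:W}
\|W\|_{Z_r(y)}\le Cr^{5/4}\qquad\text{for all }|y|\ge3r .
\end{equation}

\emph{Step 3: duality.} Choose $\chi\in C_c^\infty(B_{5r}(0))$ equal to one on $B_{4r}(0)$, with $|\nabla^k\chi|\le Cr^{-k}$ for $k\le2$. By \eqref{eq:W} and Caccioppoli's inequality, $[\Delta,\chi]W=2\nabla\chi\cdot\nabla W+(\Delta\chi)W$ has norm at most $Cr^{-3/4}$. We have $(1-\chi)W\in X$ and
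\[
P_2\big((1-\chi)W\big)=(1-\chi)fu^0+[\Delta,\chi]W\in L^2(\Omega).
\]
By \eqref{eq:W}, Lemma \ref{lem:lin} applies, and so $(1-\chi)W\in H^2(\Omega)$. The right side of the last equation therefore integrates to zero against $v$. Using \eqref{eq:source} with $\theta=0$ and $w'=R'v$, we find
\begin{equation}\label{eq:dual}
\int FR'v=-\int fu^0v=-\int\chi fu^0v+\int v\,[\Delta,\chi]W .
\end{equation}
The right side is bounded by $Cr^{-3/4}\|v\|_{Z_{5r}(0)}$. This proves the estimate for $R'$ on $\cW'_2$ and, by symmetry, for $R$ on $\cW_1$.

\emph{Step 4: local solutions.} Given $u\in\cN_1(U)$, approximate it in $L^2(Z_{5r}(y))$ by $u_k\in\cW_1$, using Corollary \ref{cor:runge}(b). Then $Ru_k$ converges in $L^2(Z_r(y))$. The limit is $Ru$ over $B_r(y)$ and satisfies \eqref{eq:local}. These local functions fit together over $U$. The argument for $R'$ is the same.
\end{proof}

We also need to know that $R$ and $R'$ are adjoint to each other in the following sense.

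\begin{lemma}\label{lem:recip}
Let $\chi\in C_c^\infty(\RR^d)$, and let $U$ be an open set containing $\operatorname{supp}\nabla\chi$. For $u\in\cN_1(U)$ and $v\in\cN'_2(U)$,
\[
\int u\,[\Delta,\chi]R'v+\int v\,[\Delta,\chi]Ru=0 .
\]
\end{lemma}

\begin{proof}
If $u\in\cW_1$ and $v\in\cW'_2$, add the identities $\int uP_1(\chi R'v)=0$ and $\int vP_2(\chi Ru)=0$. The terms $\mp\int\chi fuv$ cancel. In general, approximate $u$ and $v$ over a compact neighbourhood of $\operatorname{supp}\nabla\chi$ by Corollary \ref{cor:runge}(b). By Proposition \ref{prop:local} and elliptic regularity, their images under $R$ and $R'$ converge in $H^2$ near $\operatorname{supp}\nabla\chi\times\overline I$.
\end{proof}

\subsection{Reduction to vertical lines}

Write $\ip\alpha\beta=\int_0^L\alpha\beta\,dt$ and $\|\cdot\|_I$ for the norm of $L^2(I)$. We abbreviate $u(x,\cdot)$ to $u(x)$, and we set
\[
\cD=\{\alpha\in W^{2,\infty}(I):\alpha(0)=0\},\qquad\cD'=\{\beta\in W^{2,\infty}(I):\beta(L)=0\}.
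\]
In this subsection $r$ is small, and constants may depend on $\alpha$ and $\beta$.

If $u\in\cN_1(B_r(y))$ is bounded, then $Ru$ is $C^1$ up to the faces, and
\begin{equation}\label{eq:point}
\|Ru(y)\|_I+r\|\partial_tRu(y)\|_I\le Cr^{-3/4}\sup|u| .
\end{equation}
Indeed, after odd reflection of $w=Ru$, the interior estimate on the $n$-dimensional ball of radius $r/6$ about $(y,t)$ bounds $|w(y,t)|^2+r^2|\nabla w(y,t)|^2$ by a constant times the mean of $|w|^2$ on that ball, plus $Cr^4\sup|u|^2$. Integrate in $t$ and apply \eqref{eq:local} with radius $r/6$.

We will apply \eqref{eq:point} to solutions that are almost products. Let $O\subset\RR^d$ be a ball or an annulus of diameter at most $12r$, let $h$ be bounded and harmonic in $O$, and let $\alpha\in\cD$. Then $P_1(h\alpha)=h(-\alpha''+q_1\alpha)$ is bounded. By the maximum principle, the inverse of the Dirichlet Laplacian of $O\times I$ has norm at most $Cr^2$ on $L^\infty$. A Neumann series therefore gives a solution
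\begin{equation}\label{eq:prod}
u[O,h,\alpha]=h\alpha+\rho\in\cN_1(O),\qquad\rho\in H^1_0(O\times I),\qquad\sup|\rho|\le Cr^2\sup|h| .
\end{equation}
It is linear in $h$ and in $\alpha$, and it belongs to $C^1\cap H^2_\loc$ on $O\times\overline I$. At distance at least $r/2$ from $\partial O$ we have $|\nabla\rho|\le Cr\sup|h|$. In the same way, each $\beta\in\cD'$ gives a solution in $\cN'_2(O)$ close to $h\beta$.

\begin{proposition}\label{prop:B}
There is a linear map $B:\cD\to H^1_0(I)$ with the following property. For every $y$, every bounded harmonic function $h$ on $B_r(y)$ and every bounded $u\in\cN_1(B_r(y))$,
\begin{equation}\label{eq:B}
\|Ru(y)-h(y)B\alpha\|_I\le Cr^{-3/4}\big(\sup|u-h\alpha|+r^2\sup|h|\big).
\end{equation}
There is a map $B':\cD'\to H^1_0(I)$ with the corresponding property for $R'$.
\end{proposition}

\begin{proof}
Let $u_r=u[B_r(y),h,\alpha]$. If $r/2\le r'\le r$, then $|u_r-u_{r'}|\le Cr^2\sup|h|$ on $Z_{r'}(y)$. By \eqref{eq:point} and a dyadic summation, $Ru_r(y)$ has a limit in $H^1_0(I)$ as $r\to0$, and its $L^2(I)$ distance from the limit is at most $Cr^{5/4}\sup|h|$. If $h(y)=0$, then $\sup|u_r|=O(r)$, and the limit is zero by \eqref{eq:point}. By linearity the limit has the form $h(y)B^y\alpha$. Applying \eqref{eq:point} to $u-u_r$ gives \eqref{eq:B} with $B^y$ in place of $B$.

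It remains to show that $B^y$ is independent of $y$. Fix $y$ and $i$, and put
\[
h(x)=x_i-y_i,\qquad w_0=Ru[B_{2r}(y),1,\alpha],\qquad w_1=Ru[B_{2r}(y),h,\alpha].
\]
Apply the estimate just proved with centre $x\in B_r(y)$. With errors measured in $L^2(I)$, it gives
\begin{equation}\label{eq:w01}
w_0(x)=B^x\alpha+O(r^{5/4}),\qquad w_1(x)-h(x)w_0(x)=O(r^{9/4}).
\end{equation}
Let $\beta\in C_c^\infty(I)$ and $a(x)=\ip{B^x\alpha}\beta$. The first relation shows that $a$ is continuous. By \eqref{eq:prod},
\[
P_2(w_1-hw_0)=2\partial_{x_i}w_0+O(r^3).
\]
Test this equation with $g_r(y-x)\beta(t)$, where $g_r=r^{-d}g(\cdot/r)$ is a mollifier supported in $B_r(0)$. Moving all derivatives to the test function and using \eqref{eq:w01}, we obtain $\partial_i(a*g_r)(y)=O(r^{1/4})$, uniformly in $y$. Hence $\nabla a=0$ in the sense of distributions, and $a$ is constant.
\end{proof}

The error in \eqref{eq:B} is too large to allow two differentiations in $x$. Lemma \ref{lem:recip} replaces that estimate by an exact formula.

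\begin{lemma}\label{lem:exact}
If $u\in\cN_1(U)\cap C^1(U\times\overline I)$, $y\in U$ and $\beta\in\cD'$, then
\begin{equation}\label{eq:exact}
\ip{Ru(y)}\beta=\ip{u(y)}{B'\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $O=\{r<|x-y|<6r\}$. Let $\chi(x)=\chi_0((x-y)/r)$, where $\chi_0\in C_c^\infty(B_4(0))$ equals one on $B_3(0)$. Let $h$ be the fundamental solution of $-\Delta_x$ with pole $y$, adding a constant when $d=2$ so that $|h|\le Cr^{2-d}$ on $O$. Then $\int h\,\Delta\chi\,dx=-1$.

By \eqref{eq:prod} and Proposition \ref{prop:B}, there is $v\in\cN'_2(O)$ such that, for $x\in\operatorname{supp}\nabla\chi$,
\[
v(x)=h(x)\beta+O(r^{4-d}),\qquad R'v(x)=h(x)B'\beta+O(r^{13/4-d})\quad\text{in }L^2(I).
\]
The first-order operator $[\Delta,\chi]$ acts only in $x$ and is skew-symmetric. Lemma \ref{lem:recip} can thus be written as
\[
\int v\,[\Delta,\chi]Ru=\int R'v\,[\Delta,\chi]u .
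\]
Both $u$ and $Ru$ are $C^1$, and any $C^1$ function $g$ satisfies $[\Delta,\chi]g=(\Delta\chi)\,g(y,t)+O(r^{-1})$. As $r\to0$, the two sides therefore tend to $-\ip{Ru(y)}\beta$ and $-\ip{u(y)}{B'\beta}$.
\end{proof}

Let $Y\subset\RR^d$ be the set of common Lebesgue points of the maps $x\mapsto q_j(x,\cdot)\in L^2(I)$. It has full measure. For $y\in Y$ put $H_j(y)=-\partial_t^2+q_j(y,\cdot)$, and let $K_y$ be the operator of Section \ref{sec:transf} for the pair $q_1(y,\cdot),q_2(y,\cdot)$.

\begin{proposition}\label{prop:lines}
For each $y\in Y$, the potentials $q_1(y,\cdot)$ and $q_2(y,\cdot)$ are isospectral. The operator $K_y$ does not depend on $y\in Y$.
\end{proposition}

\begin{proof}
Let $\alpha\in\cD$, $\beta\in\cD'$ and $u=u[B_r(y),1,\alpha]$. As $r\to0$, we have $u(x)\to\alpha$, $\partial_tu(x)\to\alpha'$ and $Ru(x)\to B\alpha$ in $L^2(I)$, uniformly for $x\in B_{r/2}(y)$. So \eqref{eq:exact} gives
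\begin{equation}\label{eq:adj}
\ip{B\alpha}\beta=\ip\alpha{B'\beta}.
\end{equation}
Identity \eqref{eq:exact} holds at every point of $B_r(y)$, and we apply $\Delta_x$ to it. The equations for $u$ and $Ru$ show that, for almost every $x$,
\[
\ip{Ru(x)}{H_2(x)\beta}-\ip{f(x)u(x)}\beta=\ip{\partial_tu(x)}{\partial_tB'\beta}+\ip{q_1(x)u(x)}{B'\beta}.
\]
No boundary terms occur, since $Ru\in X(B_r(y))$, $\beta(L)=0$ and $B'\beta\in H^1_0(I)$. Averaging over $B_{r/2}(y)$ and letting $r\to0$, we find
\begin{equation}\label{eq:inter}
\ip{B\alpha}{H_2(y)\beta}-\ip{f(y)\alpha}\beta=\ip{H_1(y)\alpha}{B'\beta}.
\end{equation}

Take $\alpha=s_{q_1(y)}(\cdot,\lambda)$ and put $g=B\alpha\in H^1_0(I)$. By \eqref{eq:adj} and \eqref{eq:inter},
\[
\ip g{(H_2(y)-\lambda)\beta}=\ip{f(y)\alpha}\beta\qquad\text{for all }\beta\in\cD' .
\]
Compactly supported $\beta$ give $(H_2(y)-\lambda)g=f(y)\alpha$, and a choice with $\beta(0)\ne0$ then gives $g'(0)=0$. Consequently $\alpha+g=s_{q_2(y)}(\cdot,\lambda)$. Since $g(L)=0$, the two potentials are isospectral. Moreover $g=K_y\alpha$, so $\ip{K_y\alpha}\beta=\ip\alpha{B'\beta}$. By density, this identity holds for all $\alpha\in L^2(I)$. Its right side does not involve $y$.
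\end{proof}

\subsection{Separation of variables}

It remains to see that a nontrivial transformation operator cannot serve for essentially different pairs of potentials.

\begin{lemma}\label{lem:rigid}
Let $K$ be as in \eqref{eq:transf}, and suppose that it commutes with multiplication by $1_E$ for a measurable set $E\subset I$. Suppose that every neighbourhood of the point $t_0\in I$ meets both $E$ and $I\setminus E$ in positive measure. Then $V_1=V_2$ on $(0,t_0)$.
\end{lemma}

\begin{proof}
Let $\alpha\in L^2(I)$. The continuous function $K(1_E\alpha)$ vanishes almost everywhere outside $E$. It therefore vanishes along a sequence of points different from $t_0$ and tending to $t_0$. The same is true of $K(1_{I\setminus E}\alpha)$. Hence $K\alpha(t_0)=0$ for all $\alpha$, that is, $K(t_0,\cdot)=0$. The Lipschitz bound now gives $|K(t,t')|\le C|t-t_0|$ on the whole triangle.

The functionals $\alpha\mapsto K\alpha(t)/(t-t_0)$ are thus uniformly bounded on $L^2(I)$. As $t\to t_0$ they converge on the dense subspace $\cH$, by Lemma \ref{lem:A}, and hence on all of $L^2(I)$. The limit vanishes on $1_E\alpha$ and on $1_{I\setminus E}\alpha$, so it is zero. Taking $\alpha=s_1(\cdot,\lambda)$, we see that $s_1$ and $s_2$ have the same Cauchy data at $t_0$ for every $\lambda$.

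The conclusion is now the Borg--Marchenko theorem. We recall the argument of Bennewitz \cite{B}, which applies to complex potentials. Let $c_j$ and $e_j$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $t_0$. For fixed $t\in(0,t_0)$, the function
\[
c_1e_2-c_2e_1=\frac{s_1e_2-s_2e_1}{s_1(t_0,\lambda)}
\]
is entire in $\lambda$, of order at most $1/2$. By the standard asymptotics of solutions, the right side is $O(|\lambda|^{-1/2})$ on the imaginary axis. The Phragm\'en--Lindel\"of principle shows that it vanishes identically. Differentiating $c_1/e_1=c_2/e_2$ in $t$ gives $e_1^2=e_2^2$, and hence $V_1=V_2$ on $(0,t_0)$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:slab}. Assume that $q_1\ne q_2$. Fix $y_0\in Y$, and put $V_j=q_j(y_0,\cdot)$ and $K=K_{y_0}$. By Proposition \ref{prop:lines}, $V_1$ and $V_2$ are isospectral and $K_y=K$ for all $y\in Y$. The formula for $K(t,t)$ in \eqref{eq:transf} gives $f(y,\cdot)=V_1-V_2$. In particular $V_1\ne V_2$, and for $y\in Y$ we may define
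\[
Q=q_1(y,\cdot)-V_1=q_2(y,\cdot)-V_2 .
\]
Subtracting the intertwining relations of Lemma \ref{lem:A} at $y$ and at $y_0$ shows that $QK=KQ$. Thus $(Q(t)-Q(t'))K(t,t')=0$ almost everywhere. It follows that $K$ commutes with $1_E$ whenever $E$ is the preimage of a Borel set under $Q$.

Suppose that $Q$ is not constant almost everywhere. Then some such $E$ satisfies $0<|E|<L$. Since $I$ is connected, there is a point $t_0$ as in Lemma \ref{lem:rigid}, and so $V_1=V_2$ on $(0,t_0)$. The reflected pair also satisfies \eqref{eq:H}. The same argument, applied to that pair with the set $L-E$ and the point $L-t_0$, gives $V_1=V_2$ on $(t_0,L)$. This is a contradiction.

Hence $Q$ equals the constant $p(y)=L^{-1}\int_0^L(q_1(y,t)-V_1(t))\,dt$. The function $p$ is bounded and measurable, and \eqref{eq:sep} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:det}]
Given the two theorems, we only need an isospectral partner $\widetilde V\ne V$ for each $V\in L^\infty(I)$. We use the classical deformation in \cite{PT}. The nonconstant entire function $s_V(L,\cdot)$ has order less than one, so it has a zero. Let $\varphi$ be a corresponding Dirichlet eigenfunction. For small $\varepsilon>0$ put
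\[
\Theta=1+\varepsilon\int_0^t\varphi^2,\qquad\widetilde V=V-2(\Theta'/\Theta)' .
\]
Then $\widetilde V$ is bounded and differs from $V$. Direct differentiation gives
$s_{\widetilde V}=s_V-\varepsilon\varphi\,\Theta^{-1}\int_0^t\varphi s_V$.
Since $\varphi(L)=0$, the two potentials are isospectral.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

The sufficiency of \eqref{eq:sep} is proved as before. For necessity, linear weights are not available on $\TT$. We use slowly varying periodic weights instead, and show that $Ru$ depends only on the values of $u$ within a horizontal distance comparable to $L$. On a wide torus, $R$ then lifts to the slab.

Rescale so that $L=1$, and assume that the data on $\TT\times I$ agree. Lemma \ref{lem:carl} with $\psi=0$ holds on the torus. For $\theta=0$, so do Lemma \ref{lem:range}, Corollary \ref{cor:runge} and Proposition \ref{prop:transfer}, with the same proofs. In particular, the symmetry between $R$ and $R'$ remains valid.

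Let $\mu\in C^2(\TT)$ satisfy $0\le\mu\le4$, $|\nabla\mu|\le1$ and $|\nabla^2\mu|\le\delta$. Inequality \eqref{eq:basic} did not use admissibility. We apply it with $\psi=\pm z\mu$, so that $\sigma\le\delta z$ and $G^2\le5z^2$. If $\delta=\delta(d)$ is small and $z$ is large, the coefficient of $\|v\|^2$ is at least $z^3$. It absorbs the term $(\Delta\psi+q_j)v=O(z)v$. The vertical part of $\phi$ varies by $3z/2$. Hence, with norms taken on $\TT\times I$,
\begin{equation}\label{eq:torus}
\|e^{\pm k\mu}w\|\le Ce^{3k/2}\|e^{\pm k\mu}P_jw\|,\qquad w\in X(\TT)\cup X'(\TT),\quad k=0,1,2,\dots
\end{equation}
The finitely many small values of $k$ are covered by Lemma \ref{lem:carl} with $\psi=0$.

Choose $\rho=\rho(d)$ so large that there is a function on $\RR^d$ with the stated bounds which equals $4$ on $B_1(0)$ and is supported in $B_\rho(0)$. Put $\ell_d=2\rho+8$. Every ball $B_{\rho+3}(y)$ then embeds in $\TT$, and we let $\mu$ be the translate of this function centred at $y$.

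Let $F$ be supported in $Z_1(y)$, with $\|F\|=1$. By \eqref{eq:torus} and the Hahn--Banach theorem, there are functions $u_k$ with
\[
\int u_kP_1w'=\int Fw'\quad(w'\in X'(\TT)),\qquad\|e^{-k\mu}u_k\|\le Ce^{3k/2-4k}.
\]
We have $u_k-u_{k+1}\in\cN_1(\TT)$, and a second application of \eqref{eq:torus} gives
\[
\|e^{-k\mu}R(u_k-u_{k+1})\|\le Ce^{-k}.
\]
Outside $\overline{B_\rho(y)}$ we have $\mu=0$. As in Step 2 of the proof of Proposition \ref{prop:local}, $W=Ru_0$ exists over this set, and its $L^2$ norm is at most $C$. Apply \eqref{eq:dual} with a cutoff $\chi\in C_c^\infty(B_{\rho+2}(y))$ equal to one on $B_{\rho+1}(y)$. It bounds $\|R'v\|_{Z_1(y)}$ by $C\|v\|_{Z_{\rho+2}(y)}$. By symmetry,
\begin{equation}\label{eq:range}
\|Ru\|_{Z_1(y)}\le C\|u\|_{Z_{\rho+2}(y)}
\end{equation}
for all $u\in\cN_1(\TT)\cap H^2(\TT\times I)$, with $C$ independent of $y$.

Now regard $q_1$ and $q_2$ as periodic potentials on $\Omega$, and let $u\in\cW_1$. Its restriction to $Z_{\rho+3}(y)$ can be viewed as a local solution on the torus. By Corollary \ref{cor:runge}(b) on $\TT$, it is a limit in $L^2(Z_{\rho+2}(y))$ of periodic solutions. Hence $Ru$ exists over $B_1(y)$ and satisfies \eqref{eq:range}. These functions fit together over $\RR^d$. Squaring and summing over a cover of bounded overlap gives $Ru\in L^2(\Omega)$, and so $Ru\in H^2(\Omega)$. Thus \eqref{eq:H} holds on the slab. By Section \ref{sec:slab}, either $q_1=q_2$ or \eqref{eq:sep} holds, and in the latter case $p$ is periodic. \qed

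\appendix
\section{Failure of the classification in dimension two}

In both alternatives of Theorem \ref{thm:slab}, the difference $q_1-q_2$ is independent of $x$. We show that this can fail when $d=1$, using the classical double Moutard transformation (see \cite{TT}).

If $a$ and $b$ solve $(-\Delta+q)u=0$ in $\RR\times I$ and vanish at $t=0$, put
\[
\omega(a,b)=\int_0^t(a\,\partial_xb-b\,\partial_xa)\,dt',\qquad\text{so that}\quad\partial_x\omega(a,b)=b\,\partial_ta-a\,\partial_tb .
\]
Let $\varphi_1,\varphi_2$ be real solutions, bounded with all derivatives, that vanish on both faces. Assume that $\Theta=1+\omega(\varphi_1,\varphi_2)$ has a positive lower bound. For $u$ as in \eqref{eq:data}, set $\omega_j=\omega(\varphi_j,u)\in H^2(\Omega)$ and $U=\Theta u+\varphi_1\omega_2-\varphi_2\omega_1$. Differentiation gives
\[
\nabla U=\Theta\nabla u+\omega_2\nabla\varphi_1-\omega_1\nabla\varphi_2,\qquad\Delta U=qU+2\nabla\Theta\cdot\nabla u-u\Delta\Theta,\qquad2\nabla\Theta\cdot\nabla\varphi_j=\varphi_j\Delta\Theta .
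\]
Therefore $\Theta\Delta U-2\nabla\Theta\cdot\nabla U+U\Delta\Theta=q\Theta U$. This says that $U/\Theta$ solves the equation with potential $\tilde q=q-2\Delta\log\Theta$. The difference $U/\Theta-u$ belongs to $X$, because $\varphi_j$ vanishes on both faces and $\omega_j$ vanishes at $t=0$. Hence $C_q\subset C_{\tilde q}$.

The same computation shows that $\varphi_j/\Theta$ solves the equation for $\tilde q$, and we have $1+\omega(\varphi_2/\Theta,\varphi_1/\Theta)=1/\Theta$. Repeating the construction with these two solutions leads back to $q$. Thus $C_q=C_{\tilde q}$.

Take $L=\pi$, $q=-5$, $\varphi_1=\varepsilon\cos2x\sin t$ and $\varphi_2=\cos x\sin2t$, with $\varepsilon>0$ small. Then
\[
\Theta=1+\varepsilon g(x)\sin^3t,\qquad g(x)=\tfrac23(2\sin2x\cos x-\cos2x\sin x).
\]
The difference $\tilde q-q=-12\varepsilon g(x)\,t+O(t^2)$ depends on $x$.

\end{document}
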